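\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[T1]{fontenc}
\usepackage[left=3cm,right=3cm,top=3.3cm,bottom=3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bmm}{\mathbf m}
\newcommand{\bff}{\mathbf f}
\newcommand{\bq}{\mathbf q}
\newcommand{\bA}{\mathbf A}
\newcommand{\bG}{\mathbf G}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bS}{\mathbf S}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\sB}{\mathscr B}
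\newcommand{\sD}{\mathscr D}
\newcommand{\sE}{\mathscr E}
\newcommand{\sL}{\mathscr L}
\newcommand{\sR}{\mathscr R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\oT}{\overline{T_k}}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Compressible fluids and a linear-elastic shell]
{Compressible fluids interacting with a linear-elastic shell:\\
a one-parameter construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Breit and Schwarzacher proved that the isentropic compressible Navier--Stokes
equations, coupled to a linear Koiter shell on the boundary, have a weak solution
until the boundary approaches a self-intersection. We give a proof with one
approximation parameter and one limit. It uses no Galerkin scheme, fixed point
theorem, artificial viscosity, artificial pressure, penalization or regularized
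domain. The proof covers all adiabatic exponents $\gamma>\frac32$ in three
dimensions, which contains the original range $\gamma>\frac{12}7$, and all
$\gamma>1$ in two dimensions.
\end{abstract}

\subjclass[2020]{35Q30, 76N10, 74F10}
\keywords{Compressible fluids, weak solution, Koiter shell, moving boundary, relaxation}
\maketitle

\section{Introduction}

A viscous gas fills a container, and part of the wall is a thin elastic shell.
The gas pushes the shell, and the shell determines the domain of the gas.
Weak solutions of this problem were first constructed by Breit and Schwarzacher
\cite{BrSc}. Most of their work, and of the work in later proofs, goes into a
hierarchy of approximate problems. We show that a single approximate problem is
enough, and that it can be solved by elementary means.

\subsection{Motivation \& state of the art}
On a fixed domain, the theory of weak solutions is due to Lions \cite{Li2} and
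to Feireisl, Novotn\'y and Petzeltov\'a \cite{Fe,FNP}. The standard construction
has three layers: a Galerkin scheme, a viscosity $\eps\Delta\vr$ in the continuity
equation, and an artificial pressure $\delta\vr^\beta$. The last two are removed
one after the other, each by an argument with the effective viscous flux. On the
torus, Chaudhuri, Mucha and Zatorska \cite{CMZ} gave another construction, based on
the compactness method of Bresch and Jabin.

Incompressible fluids bounded by a Koiter shell were treated by Lengeler and
R\r{u}\v{z}i\v{c}ka \cite{LeRu}. For compressible fluids, \cite{BrSc} adds a
fourth layer, in which the boundary is regularized, and a set-valued fixed point
argument. Trifunovi\'c and Wang \cite{TrWa} replaced the fixed point, for plates,
by an operator splitting. The simplest approach known to us is that of M\'acha,
Muha, Ne\v{c}asov\'a, Roy and Trifunovi\'c \cite{MMNRT}; see also \cite{KMN,LMN}.
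They extend the fluid to a fixed domain, penalize the kinematic condition and split
in time. The fluid step is solved by the layered theory on fixed domains. The
splitting, the exterior viscosity and the artificial pressure must then be removed,
and one must show that no mass crosses the shell. For an undamped shell in three
dimensions these papers require at least $\gamma>\frac{12}7$.

\subsection{The model}
Let $n\in\{2,3\}$, and let $\Omega\subset\R^n$ be a bounded domain of class $C^4$
with outer unit normal $\nu$. The shell occupies $M\subset\partial\Omega$, the
closure of a relatively open set with Lipschitz boundary. Functions on $M$ are
extended by zero to $\partial\Omega$. A displacement $\eta$ moves
$y\in\partial\Omega$ to $\Psi_\eta(y)=y+\eta(y)\nu(y)$, and the moved surface
bounds the fluid domain $\Omega_\eta$. For a time interval $I$ we write
$I\times\Omega_\eta=\bigcup_{t\in I}\{t\}\times\Omega_{\eta(t)}$. The density
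$\vr$, the velocity $\bu$ and the displacement $\eta$ are to satisfy
\begin{equation}\label{eq:system}
\begin{aligned}
\partial_t\vr+\Div(\vr\bu)&=0&&\text{in }I\times\Omega_\eta,\\
\partial_t(\vr\bu)+\Div(\vr\bu\otimes\bu)
 &=\Div\bS(\nabla\bu)-\nabla p(\vr)+\vr\bff&&\text{in }I\times\Omega_\eta,\\
\bu\circ\Psi_\eta&=\partial_t\eta\,\nu&&\text{on }I\times\partial\Omega,\\
\partial_t^2\eta+K'(\eta)&=g+\nu\cdot\mathbf F&&\text{on }I\times M,\\
\eta=0,\quad\nabla\eta&=0&&\text{on }I\times\partial M,\\
(\vr,\vr\bu,\eta,\partial_t\eta)(0)&=(\vr_0,\bq_0,\eta_0,\eta_1).
\end{aligned}
\end{equation}
Here $p(\vr)=a\vr^\gamma$ with $a>0$. As in the weak formulation of \cite{BrSc},
\[
\bS(\nabla\bu)=\mu\nabla\bu+(\lambda+\mu)\Div\bu\,\mathbb I,\qquad
\mu>0,\quad\lambda+\tfrac23\mu>0.
\]
The vector $\mathbf F$ is the force exerted by the stress
$\bS(\nabla\bu)-p(\vr)\mathbb I$ on the shell, per unit reference area. The
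linearized Koiter energy is $K(\eta)=\frac12\langle K'(\eta),\eta\rangle$. We use
only that $\langle K'(\cdot),\cdot\rangle$ is a bounded symmetric bilinear form on
$W^{2,2}_0(M)$ and that $K(\eta)\ge c_0\int_M|\nabla^2\eta|^2$ with $c_0>0$.

Fix $T>0$. The data are assumed to satisfy
\begin{equation}\label{eq:data}
\begin{gathered}
\eta_0\in W^{2,2}_0(M)\text{ is admissible},\qquad\eta_1\in L^2(M),\qquad
0\le\vr_0\in L^\gamma(\Omega_{\eta_0}),\\
\bq_0=\vr_0\bw_0\text{ with }\vr_0|\bw_0|^2\in L^1(\Omega_{\eta_0}),\qquad
\bff\in L^1(0,T;L^\infty(\R^n)),\qquad g\in L^1(0,T;L^2(M)).
\end{gathered}
\end{equation}
Admissibility is defined in Section~\ref{sec:geom}. It holds whenever $\eta_0$
takes its values in the range of a tubular neighbourhood of $\partial\Omega$, as
assumed in \cite{BrSc}.

\begin{theorem}\label{thm:intro}
Let $\gamma>\frac n2$ and assume \eqref{eq:data}. Then \eqref{eq:system} has a weak
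solution on an interval $I=(0,T_*)$, $0<T_*\le T$, with
\begin{equation}\label{eq:estimate}
\begin{aligned}
&\sup_I\int_{\Omega_\eta}\big(\vr|\bu|^2+\vr^\gamma\big)
+\int_I\int_{\Omega_\eta}|\nabla\bu|^2
+\sup_I\int_M\big(|\partial_t\eta|^2+|\nabla^2\eta|^2\big)\\
&\quad\le c\Big(\int_{\Omega_{\eta_0}}\Big(\frac{|\bq_0|^2}{\vr_0}+\vr_0^\gamma\Big)
+\|\eta_1\|_{L^2}^2+K(\eta_0)+\|\vr_0\|_{L^1}\|\bff\|_{L^1L^\infty}^2
+\|g\|_{L^1L^2}^2\Big).
\end{aligned}
\end{equation}
We have $T_*=T$ unless the boundary approaches a self-intersection as $t\to T_*$.
\end{theorem}

The definition of a weak solution and the full statement, Theorem~\ref{thm:final},
are given in Section~\ref{sec:limit}.

\subsection{Mathematical significance \& novelties}
We leave the continuity equation, the pressure and the kinematic condition
unchanged, and relax only the inertia. Momentum is carried by auxiliary velocities
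$\bw$ and $\xi$, which follow $\bu$ and $v=\partial_t\eta$ with relaxation time
$\eps$:
\[
(\partial_t+\bu\cdot\nabla)\bw=\frac{\bu-\bw}\eps+\bff,\qquad
\partial_t\xi=\frac{v-\xi}\eps+g.
\]
The balance of forces becomes a \emph{stationary linear} problem for $(\bu,v)$ on
the current domain. The proof rests on three observations.
\begin{itemize}[leftmargin=*]
\item The stationary problem need not be solvable, since the pressure is only in
$L^1$. But it is enough to make its residual small \emph{relative to the
dissipation}, which the energy controls. This can always be done with a $C^2$
velocity. If the problem has a solution, we approximate it. If it has none, there
are velocities with huge dissipation, and the residual grows only like its square
root (Lemma~\ref{lem:velocity}).
\item We freeze this velocity for a short time and follow its flow. No lower bound
for the length of the step is needed. The density is strongly continuous at an
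accumulation point of steps, so we can restart there. Zorn's lemma then gives an
approximate solution up to time $T$ or up to self-intersection.
\item The residual is small on \emph{all} test functions, and the renormalized
continuity equation holds exactly. So the compactness argument of Lions and
Feireisl applies directly, and is needed only once.
\end{itemize}
No result of \cite{BrSc}, and no existence theorem for a fluid, is used. Beyond
textbook analysis we quote only the Friedrichs commutator lemma and the div--curl
lemma.

Several ideas are borrowed. Softening the inertia so that the velocity solves a
problem without acceleration is the principle of the time-delay method of
Bene\v{s}ov\'a, Kampschulte and Schwarzacher \cite{BKS}. Its compressible version
\cite{BrKS} keeps the artificial viscosity and pressure. Maximal approximate
solutions are a classical device for differential equations in Banach spaces;
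compare \cite{BB}. Sections \ref{sec:flux}--\ref{sec:strong} follow
\cite{Li2,Fe,FNP}. Testing with a field whose divergence is large near the wall
comes from Kuku\v{c}ka \cite{Ku} and \cite{BrSc}. In that field we smooth the wall
at the scale of the distance to it, as for a regularized distance \cite{Lie}.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} collects the geometry and the analytic tools.
Section~\ref{sec:relaxed} solves the relaxed system. Section~\ref{sec:limit} lets
$\eps\to0$.

\begin{remark}
The smoothing of the wall is what replaces $\frac{12}7$ by $\frac32$. Saari and
Schwarzacher \cite{SaSc} already pointed out that their right inverse of the
divergence allows the assumption on the pressure in \cite{BrSc} to be relaxed. We
do not claim that $\frac32$ is optimal; for smaller exponents on the torus see the
recent preprint \cite{HPZ}.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

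We write $\|\cdot\|_j$ for the $L^j$-norm in space and $L^iL^j$ for $L^i$ in time
with values in $L^j$. Densities and momenta are extended by zero to $\R^n$. Put
$\alpha=\frac{2\gamma}{\gamma+1}$, so that
$\|\vr\bw\|_\alpha\le\|\vr\|_\gamma^{1/2}\|\sqrt\vr\bw\|_2$. The hypothesis
$\gamma>\frac n2$ says that the dual exponent satisfies
$\frac1{\alpha'}>\frac12-\frac1n$. We can therefore fix $r\in(1,2)$, $q<\infty$ and
$r_1>1$ with
\begin{equation}\label{eq:exp}
q>\alpha',\qquad W^{1,r}(B)\Subset L^q(B)\text{ for balls }B,\qquad
\tfrac1{r_1}=\tfrac1\alpha+\tfrac1q.
\end{equation}

\subsection{Geometry}\label{sec:geom}
Let $\Lambda(y,s)=y+s\nu(y)$ on $\partial\Omega\times\R$. For
$\eta\in C(\partial\Omega)$ put $\Sigma_\eta=\Psi_\eta(\partial\Omega)$ and
$Z_L(\eta)=\{(y,s):|s-\eta(y)|<L\}$.

\begin{definition}
A displacement $\eta\in C(\partial\Omega)$ is \emph{admissible}, with width $L>0$,
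if $\Lambda$ maps $Z_L(\eta)$ diffeomorphically onto an open set $\mathcal N$, and
there is a bounded open set $\Omega_\eta$ with $\partial\Omega_\eta=\Sigma_\eta$ and
$\Omega_\eta\cap\mathcal N=\{s<\eta(y)\}$. Here $(y,s)$ serve as coordinates on
$\mathcal N$. A displacement is \emph{self-intersecting} if $\Psi_\eta$ is not
injective.
\end{definition}

The set $\Omega_\eta$ is unique, because the symmetric difference of two such sets
is open, closed and bounded. Its boundary is a null set. On $\mathcal N$ the field
$\nu=\nu(y)$ is of class $C^3$, and $\nu\cdot\nabla=\partial_s$.

If $\|\zeta-\eta\|_\infty<L/2$, then $\zeta$ is admissible with width $L/2$:
replace $\{s<\eta\}$ by $\{s<\zeta\}$ in $\mathcal N$. So the admissible
displacements form an open subset of $C(\partial\Omega)$. On its compact subsets we
can choose a common width and common bounds for the derivatives of $\Lambda^{-1}$.

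\begin{lemma}\label{lem:geom}
A uniform limit $\eta$ of admissible displacements is admissible, or it is a
uniform limit of self-intersecting displacements.
\end{lemma}

\begin{proof}
Suppose that $\Lambda$ is injective on no strip $Z_L(\eta)$. Then each strip
contains points $(y_1,s_1)$, $(y_2,s_2)$ with $y_1\ne y_2$ and the same image. A
continuous $\zeta$ with $\zeta(y_i)=s_i$ and $\|\zeta-\eta\|_\infty<L$ is
self-intersecting.

Now let $\Lambda$ be injective on $Z_L(\eta)$. Its Jacobian is
$\prod_i(1+s\kappa_i(y))$, where the $\kappa_i$ are the principal curvatures. The
Jacobian of an injective map cannot change sign locally, so this polynomial in $s$
has no simple zero in the strip. If it had a double zero at $(y_0,s_0)$, its zeros
for nearby $y$ would also lie in the strip and be double. A neighbourhood of $y_0$
would be umbilical, hence spherical, and its normals would meet at
$\Lambda(y_0,s_0)$. This contradicts injectivity. So $\Lambda$ is a diffeomorphism
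of the strip onto an open set $\mathcal N$. Take an admissible $\zeta$ with
$\|\zeta-\eta\|_\infty<L/2$. Each segment $y=\mathrm{const}$ in $\mathcal N$ meets
$\partial\Omega_\zeta$ only at $s=\zeta(y)$, so
$\Omega_\zeta\cap\mathcal N=\{s<\zeta\}$. Replacing this set by $\{s<\eta\}$ gives
$\Omega_\eta$.
\end{proof}

\subsection{Sobolev functions on variable domains}
Recall that $W^{2,2}(\partial\Omega)$ embeds compactly into $W^{1,j}$ for all
$j<\infty$ and into $C^\vartheta$ for all $\vartheta<1$. Let
$\eta\in W^{2,2}(\partial\Omega)$ be admissible with width $2L$. For
$\bu\in W^{1,2}(\Omega_\eta)$ put
\[
\bu^\flat(y,s)=\bu\big(\Lambda(y,\eta(y)-s)\big),\qquad0<s<L.
\]
The chain rule costs a factor $1+|\nabla\eta|$, and the Jacobian of this change of
variables is bounded above and below. By H\"older's inequality,
\begin{equation}\label{eq:flat}
\|\bu^\flat\|_{W^{1,j}(\partial\Omega\times(0,L))}\le C\|\bu\|_{W^{1,2}(\Omega_\eta)}
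\qquad\text{for all }j<2.
\end{equation}
We define $\tr_\eta\bu$ as the trace of $\bu^\flat$ at $s=0$. It equals
$\bu\circ\Psi_\eta$ for continuous $\bu$, and it is the trace used in \cite{BrSc}.

\begin{lemma}\label{lem:sobolev}
Let $\eta\in W^{2,2}(\partial\Omega)$ be admissible and $\bu\in C^1(\R^n)$.
\begin{enumerate}[label={\rm(\alph*)}]
\item We have $\|\bu\|_{L^2(\Omega_\eta)}\le
C\big(\|\nabla\bu\|_{L^2(\Omega_\eta)}+\|\tr_\eta\bu\|_2\big)$, where $C$ depends
only on $\Omega$ and on a bound for $\|\eta\|_{W^{2,2}}$.
\item Let $l<4$ if $n=3$, and $l<\infty$ if $n=2$. There is an extension
$\tilde\bu$ of $\bu|_{\Omega_\eta}$ with
$\|\tilde\bu\|_{W^{1,r}(\R^n)}+\|\tr_\eta\bu\|_l\le C\|\bu\|_{W^{1,2}(\Omega_\eta)}$.
The constant is uniform when $\eta$ is bounded in $W^{2,2}$ and stays in a compact
set of admissible displacements.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By approximation we may assume $\eta\in C^1$. The area element of $\Psi_\eta$
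is at most $C(1+|\nabla\eta|)^2$, which is bounded in $L^3$. Apply the embedding
$BV\subset L^{3/2}$ on a fixed ball to $1_{\Omega_\eta}|\bu|^{4/3}$. With norms
over $\Omega_\eta$ we get
\[
\|\bu\|_2^{4/3}\le C\int_{\Omega_\eta}|\bu|^{1/3}|\nabla\bu|
+C\int_{\Sigma_\eta}|\bu|^{4/3}
\le C\|\bu\|_2^{1/3}\|\nabla\bu\|_2+C\|\tr_\eta\bu\|_2^{4/3}.
\]
Young's inequality gives the claim.

(b) The trace bound follows from \eqref{eq:flat} and the trace theorem on
$\partial\Omega\times(0,L)$. Extend $\bu$ by reflection, that is, by
$\bu^\flat(y,s-\eta(y))$ for $s>\eta(y)$, and multiply by a cut-off function of
$s-\eta(y)$. The chain rule again costs only a factor $1+|\nabla\eta|$.
\end{proof}

\subsection{Convergence of products}
Let $J$ be a bounded interval and $B$ a ball.

\begin{lemma}\label{lem:product}
Let $u_\eps\wto u$ in $L^2(J;W^{1,r}(B))$. Let $F_\eps$ be bounded in
$L^\infty(J;L^{q'}(B))$, with $F_\eps(t)\wto F(t)$ for a.e.\ $t$. Then
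$\int_J\int_B\psi F_\eps u_\eps\to\int_J\int_B\psi Fu$ for every bounded $\psi$.
\end{lemma}

\begin{proof}
The embedding $L^{q'}(B)\subset W^{1,r}(B)^*$ is compact. By dominated convergence,
$\psi F_\eps\to\psi F$ strongly in $L^2(J;W^{1,r}(B)^*)$.
\end{proof}

Let $\nabla\Delta^{-1}$ be convolution with the gradient of the fundamental
solution of $\Delta$, and let $\cQ=\nabla\Delta^{-1}\Div$. The operators
$\nabla^2\Delta^{-1}$ and $\cQ$ are bounded on $L^j(\R^n)$ for $1<j<\infty$, and
$\cQ$ is symmetric. By Sobolev's embedding, $\nabla\Delta^{-1}$ is compact as a map
\begin{equation}\label{eq:newton}
L^4(B)\to C(\overline B),\qquad L^r(B)\to L^q(B),\qquad L^\alpha(B)\to L^2(B).
\end{equation}
The div--curl lemma \cite{Mu} says the following. If solenoidal fields converge
weakly in $L^i$ and gradient fields converge weakly in $L^j$, where $1<i,j<\infty$
and $\frac1i+\frac1j\le1$, then their scalar products converge in distributions to
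the product of the limits. We need this consequence; compare
\cite[Lemma 3.4]{FNP}.

\begin{lemma}\label{lem:divcurl}
Let $z_\eps\wto0$ in $L^{\alpha'}(\R^n)$ and $\bM_\eps\wto\bM$ in $L^\alpha(\R^n)$.
Then $(\nabla^2\Delta^{-1}z_\eps)\bM_\eps-z_\eps\cQ\bM_\eps\to0$ in distributions.
\end{lemma}

\begin{proof}
The $i$-th component is
$(\bM_\eps-\cQ\bM_\eps)\cdot\cQ(z_\eps e_i)-(z_\eps e_i-\cQ(z_\eps e_i))\cdot\cQ\bM_\eps$.
Each term is the product of a solenoidal field and a gradient.
\end{proof}

\subsection{The continuity equation}
We call $\vr$ a \emph{renormalized solution} if
\begin{equation}\label{eq:ren}
\partial_t\beta(\vr)+\Div(\beta(\vr)\bu)=\big(\beta(\vr)-\vr\beta'(\vr)\big)\Div\bu
\end{equation}
holds in distributions on all of $\R^n$, for $\beta(z)=z$ and for every
$\beta\in C^1[0,\infty)$ with $\beta(0)=0$ and compactly supported $\beta'$. Values
of $\bu$ outside the fluid domain do not enter this equation.

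Fix a concave $T_1\in C^1[0,\infty)$ with $T_1(z)=z$ for $z\le1$ and $T_1(z)=2$ for
$z\ge3$. Put $T_k(z)=kT_1(z/k)$. Then
\begin{equation}\label{eq:Tk}
0\le z-T_k(z)\le k^{1-\gamma}z^\gamma,\qquad0\le T_k(z)-zT_k'(z)\le2k\,1_{\{z>k\}}.
\end{equation}
The next lemma is due to DiPerna and Lions \cite{DL}.

\begin{lemma}\label{lem:DL}
Let $z\in L^\infty(J\times\R^n)$ have bounded support and solve
$\partial_tz+\Div(z\bu)=h$, where $\bu\in L^1(J;W^{1,r}(\R^n))$ and
$h\in L^1(J\times\R^n)$. Then $z\in C(\overline J;L^1(\R^n))$, and for
$\beta\in C^1(\R)$
\[
\partial_t\beta(z)+\Div(\beta(z)\bu)=(\beta(z)-z\beta'(z))\Div\bu+\beta'(z)h.
\]
\end{lemma}

\begin{proof}
Let $z^\delta$ be a mollification in space. The commutator lemma
\cite[Lemma II.1]{DL} states that $\Div(z^\delta\bu)-(\Div(z\bu))^\delta\to0$ in
$L^1(J\times\R^n)$. Hence $\partial_tz^\delta+\Div(z^\delta\bu)=h_\delta$ with
$h_\delta\to h$ in $L^1$. Multiplying by $\beta'(z^\delta)$ and letting $\delta\to0$
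gives the equation. Moreover
$\big|\frac{\dd}{\dd t}\|z^\delta-z^{\delta'}\|_1\big|\le\|h_\delta-h_{\delta'}\|_1$,
so $z^\delta$ is a Cauchy family in $C(\overline J;L^1)$.
\end{proof}

\section{The relaxed system}\label{sec:relaxed}

Throughout this section $\eps\in(0,1]$ is fixed.

\subsection{Definition of the relaxed system}
A \emph{state} is a quadruple $(\vr,\bw,\eta,\xi)$ of the following kind. The
displacement $\eta\in W^{2,2}_0(M)$ is admissible, and $\xi\in L^2(M)$. The density
$\vr\in L^\gamma(\R^n)$ is nonnegative, vanishes outside $\Omega_\eta$ and has the
same integral as $\vr_0$. Finally $\bw\in L^2(\vr\,\dd x)$. We write $\bmm=\vr\bw$
and define the energy
\[
\sE=\int_{\R^n}\Big(\frac12\vr|\bw|^2+\frac{p(\vr)}{\gamma-1}\Big)
+\frac12\int_M\xi^2+K(\eta).
\]
It is weakly lower semicontinuous in $(\vr,\bmm,\eta,\xi)$. For the kinetic part
this follows from
\begin{equation}\label{eq:kinetic}
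\frac12\int\vr|\bw|^2=\sup_{\bphi\in C_c^\infty}
\int\Big(\bmm\cdot\bphi-\frac12\vr|\bphi|^2\Big).
\end{equation}
The supremum is finite only if $\bmm$ has the form $\vr\bw$ with
$\bw\in L^2(\vr\,\dd x)$.

Let $V_\eta$ be the space of pairs
$\Phi=(\bphi,b)\in W^{1,2}(\Omega_\eta)\times W^{2,2}_0(M)$ such that
$\bphi=b(y)\nu(y)$ near $\Sigma_\eta$ and
\[
\|\Phi\|:=\|\bphi\|_{L^\infty(\Omega_\eta)}+\|\Div\bphi\|_{L^\infty(\Omega_\eta)}
+\|\nabla\bphi\|_{L^2(\Omega_\eta)}+\|b\|_{W^{2,2}}<\infty.
\]
A pair is \emph{regular} if $b\in C^2$, $\bphi\in C^2_c(\R^n)$, and $\bphi=b\nu$ in
a full neighbourhood of $\Sigma_\eta$. Let $\bN$ be the product of $\nu(y)$ and a
smooth cut-off function equal to one near $\Sigma_\eta$. Every pair in $V_\eta$ then
splits as
\begin{equation}\label{eq:split}
\Phi=(b\bN,b)+(\bpsi,0),\qquad\bpsi\text{ compactly supported in }\Omega_\eta,
\end{equation}
and both parts have norm at most $C(\bN)\|\Phi\|$.

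For a state and a regular pair $U=(\bu,v)$ we define the dissipation and the
residual:
\begin{align*}
\sD&=\int_{\Omega_\eta}\Big(\bS(\nabla\bu):\nabla\bu+\frac\vr\eps|\bu-\bw|^2\Big)
+\frac1\eps\int_M|v-\xi|^2,\\
\sR(\Phi)&=\int_{\Omega_\eta}\Big(\bS(\nabla\bu):\nabla\bphi-p(\vr)\Div\bphi
+\frac\vr\eps(\bu-\bw)\cdot\bphi\Big)+\frac1\eps\int_M(v-\xi)b
+\langle K'(\eta),b\rangle.
\end{align*}

\begin{definition}\label{def:eps}
An \emph{$\eps$-solution} on $[0,\tau)$, $\tau\le T$, assigns to each $t$ a state
and a regular pair $U(t)=(\bu,v)(t)\in V_{\eta(t)}$, with the following properties.
\begin{enumerate}[label={\rm(R\arabic*)},leftmargin=*]
\item\label{R1} The state at $t=0$ is $(\vr_0,\bw_0,\eta_0,\eta_1)$. The energy is
locally bounded on $[0,\tau)$. The density is continuous in $L^1$, and $\bmm$,
$\eta$, $\xi$ are weakly continuous. Each $t$ has a right neighbourhood on which
$U$ is constant.
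\item\label{R2} The density is a renormalized solution of the continuity equation.
In distributions on $\R^n$ and on $M$, respectively,
\begin{equation}\label{eq:relax}
\partial_t\bmm+\Div(\bmm\otimes\bu)=\frac{\vr\bu-\bmm}\eps+\vr\bff,\qquad
\partial_t\eta=v,\qquad\partial_t\xi=\frac{v-\xi}\eps+g.
\end{equation}
\item\label{R3} For all $t$,
\[
\sE(t)+\int_0^t\sD\le\sE(0)+\eps t
+\int_0^t\Big(\int_{\R^n}\bmm\cdot\bff+\int_M\xi g\Big).
\]
\item\label{R4} For all $t$ and all $\Phi\in V_{\eta(t)}$ we have
$|\sR_t(\Phi)|\le\eps(1+\sD(t))\|\Phi\|$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:relaxed}
There is an $\eps$-solution on some interval $[0,\tau)$, $\tau>0$, such that
$\eta(t)$ converges uniformly as $t\to\tau$, and either $\tau=T$ or the limit
$\eta(\tau)$ is not admissible.
\end{theorem}

\subsection{A priori estimates}
The integrand on the right of \ref{R3} is at most
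$\sqrt{2\sE}\,\big(\|\vr_0\|_1^{1/2}\|\bff\|_\infty+\|g\|_2\big)$. Taking the
supremum over compact subintervals and absorbing it, we find
\begin{equation}\label{eq:apriori}
\sup_{[0,\tau)}\sE+\int_0^\tau\sD\le
c\big(\sE(0)+\eps T+\|\vr_0\|_1\|\bff\|_{L^1L^\infty}^2+\|g\|_{L^1L^2}^2\big)\le C.
\end{equation}
In particular $v=\xi+(v-\xi)$ is bounded in $L^2L^2$, and $\vr|\bu|^2$ is
integrable. So all terms in \ref{R2} are integrable up to time $\tau$. By
Lemma~\ref{lem:sobolev}(a),
\begin{equation}\label{eq:apriori2}
\|\eta\|_{L^\infty W^{2,2}}+\|\partial_t\eta\|_{L^2L^2}
+\|\bu\|_{L^2W^{1,2}(\Omega_\eta)}\le C.
\end{equation}
The constants do not depend on $\eps$ or $\tau$. Since $W^{2,2}\Subset C\subset L^2$,
the bounds on $\eta$ give a modulus of continuity on $[0,\tau)\times\partial\Omega$,
also independent of $\eps$ and $\tau$. All fluid domains lie in a fixed ball $B$.

\subsection{The choice of the velocity}

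\begin{lemma}\label{lem:velocity}
For every state and every $\delta>0$ there is a regular $U\in V_\eta$ such that
\[
\sR(U)=0,\qquad|\sR(\Phi)|\le\delta(1+\sD)\|\Phi\|\quad\text{for all }\Phi\in V_\eta.
\]
\end{lemma}

\begin{proof}
Write $\sR=\sB(U,\cdot)-\sL$, where
\begin{align*}
\sB(U,\Phi)&=\int_{\Omega_\eta}\Big(\bS(\nabla\bu):\nabla\bphi
+\frac\vr\eps\bu\cdot\bphi\Big)+\frac1\eps\int_Mvb,\\
\sL(\Phi)&=\int_{\Omega_\eta}\Big(p(\vr)\Div\bphi+\frac1\eps\bmm\cdot\bphi\Big)
+\frac1\eps\int_M\xi b-\langle K'(\eta),b\rangle.
\end{align*}
The form $\sB$ is an inner product on $V_\eta$; let $|\cdot|$ be its norm. With $C$
depending on the state and on $\eps$,
\[
|\Phi|+|\sL(\Phi)|\le C\|\Phi\|,\qquad\sD\ge\tfrac12|U|^2-C.
\]
In \eqref{eq:split}, approximate $b$ in $W^{2,2}_0(M)$ by $C^2$ functions and
mollify $\bpsi$. The resulting regular pairs converge to $\Phi$ in $|\cdot|$, and
their divergences converge boundedly a.e., so the values of $\sL$ converge too.
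Hence there are regular $\Phi_j$ with $|\Phi_j|=1$ and
\[
\sL(\Phi_j)\to\sL_*:=\sup\{\sL(\Phi):\Phi\in V_\eta,\ |\Phi|=1\}\in[0,\infty].
\]
Put $U_j=\sL(\Phi_j)\Phi_j$. Its residual satisfies $\sR_j(U_j)=0$.

If $\sL_*<\infty$, then $\sL=\sB(U_*,\cdot)$ for some $U_*$ in the completion of
$(V_\eta,|\cdot|)$, and $|U_j-U_*|^2=\sL_*^2-\sL(\Phi_j)^2\to0$. Thus
$|\sR_j(\Phi)|\le C|U_j-U_*|\,\|\Phi\|=o(1)\|\Phi\|$.

If $\sL_*=\infty$, then $|U_j|\to\infty$, and
$|\sR_j(\Phi)|\le C(1+|U_j|)\|\Phi\|=o(\sD_j)\|\Phi\|$.

In both cases $U=U_j$ works for large $j$.
\end{proof}

\subsection{A short time step}

\begin{lemma}\label{lem:step}
From every state at a time $t_0<T$ there starts an $\eps$-solution on some interval
$[t_0,t_1)$, $t_1>t_0$, with $t_0$ as initial time in Definition~\ref{def:eps}.
\end{lemma}

\begin{proof}
We may assume $t_0=0$. Call the state $(\vr^0,\bw^0,\eta^0,\xi^0)$, and fix $\bN$
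for $\eta^0$. Let $U=(\bu,v)$ be given by Lemma~\ref{lem:velocity}, with $\delta$
to be chosen. Let $X_t$ be the flow of $\bu$, so that $X_t-\mathrm{id}=O(t)$ in
$C^2$. Define
\[
\eta(t)=\eta^0+tv,\qquad\vr(t)\circ X_t=\frac{\vr^0}{\det\nabla X_t},\qquad
\bw(t)\circ X_t=W(t).
\]
Here $W$ and $\xi$ solve linear differential equations in $L^2(\vr^0\dd x)$ and
$L^2(M)$:
\[
\dot W=\frac{\bu\circ X_t-W}\eps+\bff(t)\circ X_t,\quad W(0)=\bw^0,\qquad
\dot\xi=\frac{v-\xi}\eps+g,\quad\xi(0)=\xi^0.
\]
Near $\Sigma_{\eta^0}$ the flow is $(y,s)\mapsto(y,s+tv(y))$. So for small $t$ the
displacement $\eta(t)$ is admissible, $\Omega_{\eta(t)}=X_t(\Omega_{\eta^0})$, and
$U$ is a regular pair in $V_{\eta(t)}$. The substitution $x\mapsto X_t(x)$ gives
\ref{R1} and \ref{R2}. It also shows that $p(\vr)$, $\vr\bu$ and $\bmm$ are
continuous in $L^1$, that $\sD$ and $\sR_t(U)$ are continuous in $t$, and that
\[
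\frac{\dd\sE}{\dd t}=\int\Big(\frac\vr\eps(\bu-\bw)\cdot\bw-p(\vr)\Div\bu
+\bmm\cdot\bff\Big)+\int_M\Big(\frac{v-\xi}\eps+g\Big)\xi+\langle K'(\eta),v\rangle.
\]
This is the same as
\[
\frac{\dd\sE}{\dd t}+\sD=\sR_t(U)+\int\bmm\cdot\bff+\int_M\xi g.
\]
Since $\sR_0(U)=0$, property \ref{R3} holds for small $t$.

It remains to prove \ref{R4}. Below, $o(1)$ refers to $t\to0$ and is uniform in
$\Phi\in V_{\eta(t)}$. Split $\Phi$ as in \eqref{eq:split}, with the fixed field
$\bN$. By the continuity just noted,
\[
|\sR_t(b\bN,b)-\sR_0(b\bN,b)|\le o(1)\|b\|_{W^{2,2}}.
\]
For the second part we use the Piola transform
$\bpsi^*=(\det\nabla X_t)(\nabla X_t)^{-1}\,\bpsi\circ X_t$. It has compact support
in $\Omega_{\eta^0}$ and satisfies
\begin{gather*}
\Div\bpsi^*=(\det\nabla X_t)\,(\Div\bpsi)\circ X_t,\\
|\bpsi^*-\bpsi\circ X_t|\le o(1)|\bpsi|\circ X_t,\qquad
|\nabla\bpsi^*-(\nabla\bpsi)\circ X_t|\le o(1)(|\bpsi|+|\nabla\bpsi|)\circ X_t.
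\end{gather*}
Substitute $x\mapsto X_t(x)$ in $\sR_t(\bpsi,0)$. The pressure and drag terms become
\[
-\int(\det\nabla X_t)^{-\gamma}p(\vr^0)\Div\bpsi^*
+\frac1\eps\int\vr^0(\bu\circ X_t-W(t))\cdot\bpsi\circ X_t.
\]
In the viscous term, $(\nabla\bu)\circ X_t\to\nabla\bu$ uniformly. Hence
$|\sR_t(\bpsi,0)-\sR_0(\bpsi^*,0)|\le o(1)\|(\bpsi,0)\|$, and
$\|(\bpsi^*,0)\|\le2\|(\bpsi,0)\|$ for small $t$. Altogether
\[
|\sR_t(\Phi)|\le\big(3C(\bN)\,\delta\,(1+\sD(0))+o(1)\big)\|\Phi\|.
\]
The constant $C(\bN)$ does not depend on $U$. The choice $\delta=\eps/(6C(\bN))$
gives \ref{R4} for small $t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:relaxed}}
Order the $\eps$-solutions by extension. There is at least one, by
Lemma~\ref{lem:step}. The intervals are half-open, so the union of a chain is again
an $\eps$-solution. Zorn's lemma gives a maximal one, on $[0,\tau)$. By
\eqref{eq:apriori2} the uniform limit $\eta(\tau)$ exists. Suppose that $\tau<T$
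and that $\eta(\tau)$ is admissible.

By \eqref{eq:relax} and \eqref{eq:apriori}, $\bmm(t)$ and $\xi(t)$ have weak limits
as $t\to\tau$. The set $\eta([0,\tau])$ is compact and consists of admissible
displacements. So Lemma~\ref{lem:sobolev}(b) extends $\bu$ from the fluid domain to
a field in $L^2(0,\tau;W^{1,r}(\R^n))$. Lemma~\ref{lem:DL}, applied to
\eqref{eq:ren} with $\beta=T_k$, gives $T_k(\vr)\in C([0,\tau];L^1)$. By
\eqref{eq:Tk}, $T_k(\vr)\to\vr$ in $L^1$ uniformly in time. Thus $\vr(t)$ converges
\emph{strongly} in $L^1$ as $t\to\tau$.

By lower semicontinuity and \eqref{eq:kinetic}, these limits form a state, and
\ref{R3} holds at $t=\tau$. Continue from this state by Lemma~\ref{lem:step}. The
quantities $\beta(\vr)$, $\bmm$, $\eta$, $\xi$ are weakly continuous at $\tau$, so
\ref{R2} holds across $\tau$. The two energy inequalities add up to \ref{R3}. We
have extended a maximal $\eps$-solution, which is absurd. \qed

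\section{The vanishing relaxation limit}\label{sec:limit}

Let $I=(0,T_*)$. A \emph{weak solution} of \eqref{eq:system} is a triple
$(\eta,\bu,\vr)$ with
\[
\eta\in W^{1,\infty}(I;L^2(M))\cap L^\infty(I;W^{2,2}_0(M)),\qquad
\bu,\nabla\bu\in L^2(I\times\Omega_\eta),\qquad
0\le\vr\in C_w(\overline I;L^\gamma(\R^n)),
\]
such that $\eta(t)$ is admissible for $t<T_*$, $\vr$ vanishes outside the fluid
domain, and the following hold.
\begin{enumerate}[label={\rm(W\arabic*)},leftmargin=*]
\item\label{W1} The functions $\vr\bu$ and $\partial_t\eta$ are weakly continuous on
$[0,T_*)$, in $L^\alpha$ and $L^2$ respectively, and the initial values are
attained. For all $t<T_*$,
\begin{equation}\label{eq:weak}
\begin{aligned}
\Big[\int_{\Omega_\eta}\vr\bu\cdot\bphi+\int_M\partial_t\eta\,b\Big]_0^t
&=\int_0^t\!\int_{\Omega_\eta}\Big(\vr\bu\cdot\big(\partial_t\bphi
+(\bu\cdot\nabla)\bphi+0\big)+p(\vr)\Div\bphi-\bS(\nabla\bu):\nabla\bphi\Big)\\
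&\quad+\int_0^t\Big(\int_{\Omega_\eta}\vr\bff\cdot\bphi
+\int_M(\partial_t\eta\,\partial_tb+gb)-\langle K'(\eta),b\rangle\Big).
\end{aligned}
\end{equation}
Here $\bphi$ and $b$ are any Lipschitz functions on $\overline I\times\R^n$ and
$\overline I\times\partial\Omega$ with $b\in L^\infty(I;W^{2,2}_0(M))$ and
$\bphi\circ\Psi_\eta=b\nu$.
\item\label{W2} For all $t\le T_*$ and all $\psi\in C^\infty(\overline I\times\R^n)$,
\[
\Big[\int_{\Omega_\eta}\vr\psi\Big]_0^t
=\int_0^t\!\int_{\Omega_\eta}\vr(\partial_t\psi+\bu\cdot\nabla\psi).
\]
\item\label{W3} $\tr_\eta\bu=\partial_t\eta\,\nu$ a.e.\ on $I\times\partial\Omega$.
\end{enumerate}
The test functions in \ref{W1} include the smooth pairs used in \cite{BrSc}. Under
\eqref{eq:estimate} the time integrals in \eqref{eq:weak} converge absolutely on
$I$, so one may let $t\to T_*$.

\begin{theorem}\label{thm:final}
Let $\gamma>\frac n2$ and assume \eqref{eq:data}. There are $T_*\in(0,T]$ and a weak
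solution on $(0,T_*)$ whose density is a renormalized solution of the continuity
equation. It satisfies \eqref{eq:estimate} and, for all $t<T_*$,
\begin{equation}\label{eq:energy}
\sE(t)+\int_0^t\!\int_{\Omega_\eta}\bS(\nabla\bu):\nabla\bu\le\sE(0)
+\int_0^t\Big(\int_{\Omega_\eta}\vr\bu\cdot\bff+\int_M\partial_t\eta\,g\Big),
\end{equation}
where $\sE$ is the energy of $(\vr,\bu,\eta,\partial_t\eta)$. The displacement is
continuous on $[0,T_*]\times\partial\Omega$. If $T_*<T$, then $\eta(T_*)$ is a
uniform limit of self-intersecting displacements.
\end{theorem}

The last statement is the meaning of ``approaches a self-intersection''. It covers
contact of distant parts of the wall, and also focusing of neighbouring normals, as
when the wall of a ball reaches the centre. The rest of the section proves the
theorem.

\subsection{The interval of existence \& weak limits}\label{sec:weaklimits}
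Take a sequence $\eps\to0$ and the solutions from Theorem~\ref{thm:relaxed}, defined
on $[0,\tau_\eps)$. Extend $\eta_\eps$ to $[0,T]$ by the value
$\eta_\eps(\tau_\eps)$. By \eqref{eq:apriori2} and the Arzel\`a--Ascoli theorem we
may assume that $\eta_\eps\to\eta$ uniformly on $[0,T]\times\partial\Omega$.

Let $T_*$ be the first time at which $\eta(t)$ is not admissible, or $T_*=T$ if
there is none. Admissibility is an open condition, so $T_*$ is well defined and
positive. Lemma~\ref{lem:geom} gives the last statement of Theorem~\ref{thm:final}.

Fix $T'<T_*$ and put $J=(0,T')$. For small $\eps$, all $\eta_\eps(t)$ with $t\le T'$
lie in one compact set of admissible displacements. In particular $\tau_\eps>T'$.
Constants may now depend on $T'$, and we pass to subsequences without comment. The
sign $\iint$ denotes integration over $J\times B$.

Choose $L$ such that every $\eta(t)$, $t\le T'$, has width $3L$, and assume
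$|\eta_\eps-\eta|<L/2$. The set $\{|s-\eta(t,y)|<2L\}$ is relatively open in
$\overline J\times\R^n$, and on it the coordinates $(y,s)$ are locally independent
of $t$. Let $\bN$ be $\nu(y)$ times a smooth cut-off function of $(t,x)$ which is
supported in this set and equals one on $\{|s-\eta|\le L\}$.

Outside the fluid domain, replace $\bu_\eps$ by the extension from
Lemma~\ref{lem:sobolev}(b). Write $p_\eps=p(\vr_\eps)$ and
$D_\eps=1_{\Omega_{\eta_\eps}}\Div\bu_\eps$. By \eqref{eq:apriori},
\eqref{eq:apriori2} and \eqref{eq:exp} we have uniform bounds
\begin{equation}\label{eq:bounds}
\begin{gathered}
\vr_\eps\in L^\infty L^\gamma,\qquad\bmm_\eps\in L^\infty L^\alpha,\qquad
\bu_\eps\in L^2W^{1,r}(B)\subset L^2L^q,\qquad
1_{\Omega_{\eta_\eps}}\nabla\bu_\eps\in L^2L^2,\\
\bmm_\eps\otimes\bu_\eps\in L^2L^{r_1},\qquad\xi_\eps\in L^\infty L^2,\qquad
\partial_t\eta_\eps\in L^2L^l,
\end{gathered}
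\end{equation}
with $l$ as in Lemma~\ref{lem:sobolev}. The bound on the dissipation also gives
\begin{equation}\label{eq:relaxlimit}
\|\bmm_\eps-\vr_\eps\bu_\eps\|_{L^2L^\alpha}
+\|\xi_\eps-\partial_t\eta_\eps\|_{L^2L^2}\le C\sqrt\eps.
\end{equation}

Test the equations for $\bmm_\eps$ and $\xi_\eps$ in \eqref{eq:relax} with $\bphi$
and $b$, and express the relaxation terms by $\sR$. For $0\le t_1<t_2\le T'$ we get
\begin{equation}\label{eq:mom}
\begin{aligned}
\Big[\int\bmm_\eps\cdot\bphi+\int_M\xi_\eps b\Big]_{t_1}^{t_2}
&=\int_{t_1}^{t_2}\!\!\int_{\Omega_{\eta_\eps}}\Big(\bmm_\eps\cdot
\big(\partial_t\bphi+(\bu_\eps\cdot\nabla)\bphi\big)+p_\eps\Div\bphi
-\bS(\nabla\bu_\eps):\nabla\bphi\Big)\\
&\quad+\int_{t_1}^{t_2}\Big(\int\vr_\eps\bff\cdot\bphi
+\int_M(\xi_\eps\partial_tb+gb)-\langle K'(\eta_\eps),b\rangle\Big)\\
&\quad+O\big(\eps\sup_t\|\Phi(t)\|\big),
\end{aligned}
\end{equation}
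provided $\Phi(t)=(\bphi,b)(t)\in V_{\eta_\eps(t)}$ for all $t$. The error term is
$\int\sR_t(\Phi(t))\,\dd t$, estimated by \ref{R4} and \eqref{eq:apriori}. Since
\eqref{eq:relax} holds on all of $\R^n$, we can mollify $\bphi$ in space when
testing it. So \eqref{eq:mom} is valid if $b$ is Lipschitz, $\bphi$ is bounded,
$\partial_t\bphi\in L^1L^{\alpha'}(B)$ and $\nabla\bphi\in L^\infty L^j(B)$ for all
$j<\infty$.

\begin{lemma}\label{lem:limits}
Along a subsequence,
\begin{gather*}
\vr_\eps\to\vr\text{ in }C_w(\overline J;L^\gamma),\qquad
\bmm_\eps\to\vr\bu\text{ in }C_w(\overline J;L^\alpha),\qquad
\xi_\eps\to\partial_t\eta\text{ in }C_w(\overline J;L^2),\\
\bu_\eps\wto\bu\text{ in }L^2W^{1,r}(B),\qquad
1_{\Omega_{\eta_\eps}}\nabla\bu_\eps\wto1_{\Omega_\eta}\nabla\bu\text{ in }L^2L^2,
\qquad\bmm_\eps\otimes\bu_\eps\wto\vr\bu\otimes\bu\text{ in }L^2L^{r_1}.
\end{gather*}
On $\overline J$ the limit satisfies \ref{W2}, \ref{W3}, \eqref{eq:energy} and the
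initial conditions.
\end{lemma}

\begin{proof}
The limits of $\bu_\eps$ and of its gradient follow from \eqref{eq:bounds}, since
$1_{\Omega_{\eta_\eps}}\to1_{\Omega_\eta}$ a.e. The continuity equation makes
$\vr_\eps$ weakly equicontinuous in time.

Let $t_0\in\overline J$ and $\bphi\in C_c^\infty(\R^n\setminus\Sigma_{\eta(t_0)})$.
Then $(\bphi,0)\in V_{\eta_\eps(t)}$ for $t$ near $t_0$ and small $\eps$. By
\eqref{eq:mom} and \eqref{eq:bounds}, the sequence $\int\bmm_\eps\cdot\bphi$ is
equicontinuous at $t_0$. Such $\bphi$ are dense in $L^{\alpha'}$, so
$\bmm_\eps\to\bmm$ in $C_w(\overline J;L^\alpha)$. Next use \eqref{eq:mom} with
$(b\bN,b)$, where $b\in C^2\cap W^{2,2}_0(M)$. The term $\int\bmm_\eps\cdot b\bN$
converges uniformly in $t$, so $\int_M\xi_\eps b$ is equicontinuous. Hence
$\xi_\eps\to\xi$ in $C_w(\overline J;L^2)$.

Lemma~\ref{lem:product} gives $\vr_\eps\bu_\eps\wto\vr\bu$ and
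$\bmm_\eps\otimes\bu_\eps\wto\bmm\otimes\bu$. By \eqref{eq:relaxlimit},
$\bmm=\vr\bu$ and $\xi=\partial_t\eta$. Now \ref{W2} and the initial conditions
follow, and \ref{R3} gives \eqref{eq:energy} by lower semicontinuity.

By \eqref{eq:flat}, the fields $\bu_\eps^\flat$, formed with $\eta_\eps$, are
bounded in $L^2W^{1,r}(\partial\Omega\times(0,L))$. Their weak limit is
$\bu^\flat$. To see this, test with a smooth function, undo the shift in $s$, and
use $\eta_\eps\to\eta$ uniformly. Their traces are $\partial_t\eta_\eps\,\nu$, and
the trace is weakly continuous. This proves \ref{W3}.
\end{proof}

\subsection{Equiintegrability of the pressure}\label{sec:equi}
We begin with a family of cut-off functions at the wall. Fix
$0\le\omega\in C_c^\infty(\R^n)$ with $\omega(0)>0$, and let $\mathcal M_\ell$ be
the averaging operator
\[
\mathcal M_\ell\zeta(y)=\int_{\partial\Omega}\omega\Big(\frac{y-y'}\ell\Big)\zeta(y')\,
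\dd y'\Big/\int_{\partial\Omega}\omega\Big(\frac{y-y'}\ell\Big)\,\dd y'.
\]
For small $\ell$, $0<\vartheta<1$ and $l\le j$ it satisfies the usual estimates
\begin{equation}\label{eq:moll}
\|\mathcal M_\ell\zeta-\zeta\|_\infty+\ell\|\nabla\mathcal M_\ell\zeta\|_\infty
\le C\ell^\vartheta\|\zeta\|_{C^\vartheta},\qquad
\|\mathcal M_\ell\zeta\|_j\le C\ell^{-(n-1)(\frac1l-\frac1j)}\|\zeta\|_l.
\end{equation}
Let $\Theta\in C^\infty(\R)$ equal $0$ on $(-\infty,1]$ and $1$ on $[5,\infty)$, with
$\Theta'>0$ in between. Put $d_\eps=\eta_\eps(t,y)-s$. For small $\delta$, and with
$\theta>0$ to be chosen, define near the wall
\[
H^\eps_\delta=\Theta\Big(\frac{\mathcal M_\ell\eta_\eps(t,y)-s}\delta\Big),\qquad
\ell=\delta^{1+\theta}.
\]
Extend this function by $1$ to the rest of the fluid domain and by $0$ outside. We
write $d$ and $H_\delta$ for the same objects formed with the limit $\eta$.

\begin{lemma}\label{lem:layer}
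There are $0<\theta<\sigma\le\frac12$ such that the following holds for small
$\delta$, uniformly in $\eps$, and also for the limit.
\begin{enumerate}[label={\rm(\alph*)}]
\item $H^\eps_\delta=0$ where $d_\eps\le\delta/2$, and $H^\eps_\delta=1$ where
$d_\eps\ge6\delta$. Moreover $\delta|\nabla H^\eps_\delta|\le C\delta^{-\theta}$.
\item $0\le-\delta\,\partial_sH^\eps_\delta\le C$, and
$-\delta\,\partial_sH^\eps_\delta\ge c>0$ where $2\delta\le d_\eps\le4\delta$.
\item $\displaystyle\delta\iint\Big(|\bmm_\eps||\partial_tH^\eps_\delta|
+\big(|\bmm_\eps||\bu_\eps|+|\nabla\bu_\eps|\big)|\nabla H^\eps_\delta|\Big)
\le C\delta^\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use \eqref{eq:moll} with $\vartheta=(1+\theta/2)/(1+\theta)$. For small $\delta$ it
gives $|\mathcal M_\ell\eta_\eps-\eta_\eps|\le\delta/2$ and
$|\nabla\mathcal M_\ell\eta_\eps|\le C\delta^{-\theta}$. This proves (a) and (b).

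The layer $\{0<d_\eps<6\delta\}$ has volume at most $C\delta$ at each time. By
\eqref{eq:bounds} and H\"older's inequality, the terms with $\nabla H^\eps_\delta$
contribute at most $C(\delta^{1/r_1'}+\delta^{1/2})\delta^{-\theta}$. The remaining
term is at most
\[
C\|\bmm_\eps\|_{L^\infty L^\alpha}\,\delta^{1/\alpha'}
\|\mathcal M_\ell\partial_t\eta_\eps\|_{L^1L^{\alpha'}}.
\]
If $n=2$ or $\alpha'<4$, we take $l=\alpha'$ in \eqref{eq:bounds} and obtain
$C\delta^{1/\alpha'}$. Otherwise \eqref{eq:moll} gives $C\delta^e$ with
\[
e=\frac1{\alpha'}-2(1+\theta)\Big(\frac1l-\frac1{\alpha'}\Big)
\longrightarrow\frac3{\alpha'}-\frac12\qquad\text{as }l\uparrow4,\ \theta\downarrow0.
\]
The limit is positive because $\gamma>\frac32$. So all exponents stay above a fixed
$\sigma>0$ when $\theta$ is small, and we may take $\theta<\sigma\le\frac12$.
\end{proof}

\begin{lemma}\label{lem:boundary}
For small $\delta$ we have
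$\iint_{\{0<d_\eps<\delta\}}p_\eps\le C(\delta^\sigma+\eps)$.
\end{lemma}

\begin{proof}
Let $\delta_j=2^{-j}\delta$. Use \eqref{eq:mom} on $J$ with $b=0$ and
\[
\bphi=-\sum_{j=0}^{j_1}\delta_jH^\eps_{\delta_j}\bN.
\]
This field vanishes near the wall. In the layers $\bN=\nu$, so
\[
\Div\bphi=-\sum_j\delta_j\,\partial_sH^\eps_{\delta_j}+O(\delta).
\]
The layers have bounded overlap. By Lemma~\ref{lem:layer}(b) the first term on the
right is nonnegative and bounded, and it is at least $c$ on
$\{2\delta_{j_1}\le d_\eps\le4\delta\}$. Also $|\bphi|\le C\delta$ and
$\|\nabla\bphi\|_2\le C\sum_j\delta_j^{1/2-\theta}$. So $\|(\bphi,0)\|\le C$,
independently of $j_1$.

In \eqref{eq:mom}, the terms in which no $H^\eps_{\delta_j}$ is differentiated are
$O(\delta)$. The other terms, apart from the pressure, are at most
$C\sum_j\delta_j^\sigma\le C\delta^\sigma$ by Lemma~\ref{lem:layer}(c). Hence the
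integral of $p_\eps$ over $\{2\delta_{j_1}\le d_\eps\le4\delta\}$ is at most
$C(\delta^\sigma+\eps)$. Let $j_1\to\infty$.
\end{proof}

We turn to the interior. Put $\kappa=\lambda+2\mu$ and fix
$\psi\in C_c^\infty(J\times\Omega_\eta)$. Let $z$ be bounded, with
$\partial_tz+\Div\bG=h$, where $\bG\in L^2L^q$ and $h\in L^2L^2$, and let all three
vanish outside $B$. For small $\eps$ we may use $(\psi\bA,0)$ in \eqref{eq:mom},
where $\bA=\nabla\Delta^{-1}z$. The matrix $\nabla\bA$ is symmetric and has trace
$z$. Two integrations by parts give
\[
\int\psi\,\nabla\bu_\eps:\nabla\bA=\int\psi D_\eps z
+\int\big(\partial_j\psi\,D_\eps-\partial_i\psi\,\partial_ju_{\eps,i}\big)A_j.
\]
All terms in which $\bA$ is not differentiated are $O(\|\bA\|_{L^\infty(J\times B)})$.
Therefore
\begin{equation}\label{eq:key}
\begin{aligned}
\iint\psi(p_\eps-\kappa D_\eps)z
&=\iint\psi\,\bmm_\eps\cdot\big(\cQ\bG-\nabla\Delta^{-1}h-(\bu_\eps\cdot\nabla)\bA\big)\\
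&\quad+O\big(\|\bA\|_{L^\infty(J\times B)}+\eps\|z\|_{L^\infty}\big).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:equi}
The sequence $p_\eps$ is equiintegrable on $J\times B$.
\end{lemma}

\begin{proof}
Let $\beta\in C^1$ satisfy $0\le\beta\le1$, $\beta=0$ on $[0,1]$ and $\beta=1$ on
$[2,\infty)$. Take $z=\beta(\vr_\eps/k)$ and $\psi\ge0$ in \eqref{eq:key}. By
\eqref{eq:ren} we have $\bG=z\bu_\eps$ and $|h|\le C1_{\{\vr_\eps>k\}}|D_\eps|$. At
each time the set $\{\vr_\eps>k\}$ has measure at most $Ck^{-\gamma}$. Hence
\[
\|z\|_{L^\infty L^j}\ (j<\infty),\qquad\|\bG\|_{L^2L^{\alpha'}},\qquad
\|h\|_{L^2L^r}
\]
tend to zero as $k\to\infty$, uniformly in $\eps$. By \eqref{eq:newton} and
\eqref{eq:bounds}, the identity \eqref{eq:key} yields
\[
\lim_{k\to\infty}\limsup_{\eps\to0}\iint_{\{\vr_\eps>2k\}}\psi\,p_\eps=0.
\]
Choose $\psi=1$ on the compact set obtained from $J\times\Omega_\eta$ by removing
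the layer $\{d<\delta\}$ and the times within $\delta$ of $0$ or $T'$. For small
$\eps$, the integral of $p_\eps$ off this set is at most $C(\delta^\sigma+\eps)$,
by Lemma~\ref{lem:boundary} and the bound in $L^\infty L^1$. Since $\delta$ is
arbitrary, $\lim_k\limsup_\eps\iint_{\{\vr_\eps>k\}}p_\eps=0$.
\end{proof}

We may therefore assume $p_\eps\wto\overline p$ in $L^1(J\times B)$.

\subsection{The effective viscous flux}\label{sec:flux}
For $k\in\mathbb N$ put $h_{k,\eps}=(T_k(\vr_\eps)-\vr_\eps T_k'(\vr_\eps))D_\eps$.
By \eqref{eq:ren} we may assume that $T_k(\vr_\eps)\to\oT$ in
$C_w(\overline J;L^j)$ for all $j<\infty$, and that $h_{k,\eps}\wto h_k$ in
$L^2L^2$. Lemma~\ref{lem:product} gives
\begin{equation}\label{eq:Tbar}
\partial_t\oT+\Div(\oT\bu)=h_k.
\end{equation}

\begin{lemma}\label{lem:flux}
For every $k$ we have $\iint(p_\eps-\kappa D_\eps)(T_k(\vr_\eps)-\oT)\to0$ as
$\eps\to0$.
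\end{lemma}

\begin{proof}
By Lemma~\ref{lem:equi} the integrands are equiintegrable. They vanish outside
$J\times\Omega_{\eta_\eps}$. So it suffices to prove the claim with a factor
$\psi\in C_c^\infty(J\times\Omega_\eta)$. Use \eqref{eq:key} with
\[
z_\eps=T_k(\vr_\eps)-\oT,\qquad\bG=z_\eps\bu_\eps+\oT(\bu_\eps-\bu),\qquad
h=h_{k,\eps}-h_k.
\]
By \eqref{eq:newton}, $\nabla\Delta^{-1}z_\eps\to0$ uniformly on $J\times B$, so the
error term tends to zero. With $\bM_\eps=\psi\bmm_\eps$, the integral on the right
of \eqref{eq:key} equals
\[
\iint\bu_\eps\cdot\big(z_\eps\cQ\bM_\eps-(\nabla^2\Delta^{-1}z_\eps)\bM_\eps\big)
+\iint(\bu_\eps-\bu)\cdot\oT\,\cQ\bM_\eps
+\iint(h_{k,\eps}-h_k)\,\Delta^{-1}\Div\bM_\eps.
\]
For every $t$ we have $z_\eps(t)\wto0$, and $\bM_\eps(t)$ converges weakly in
$L^\alpha$. The bracket in the first integral is bounded in $L^\infty L^{q'}$,
because $q'<\alpha$. By Lemma~\ref{lem:divcurl} it tends weakly to zero for every
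$t$. So the first two integrals tend to zero by Lemma~\ref{lem:product}. By
\eqref{eq:newton} and dominated convergence, $\Delta^{-1}\Div\bM_\eps$ converges
strongly in $L^2(J\times B)$. So the third integral tends to zero as well.
\end{proof}

Define
\[
O_k=\limsup_{\eps\to0}\|T_k(\vr_\eps)-T_k(\vr)\|_{L^{\gamma+1}(J\times B)}.
\]
By lower semicontinuity, $\|\oT-T_k(\vr)\|_{L^{\gamma+1}}\le O_k$. Write
\begin{align*}
p_\eps\big(T_k(\vr_\eps)-\oT\big)
&=(p_\eps-p(\vr))\big(T_k(\vr_\eps)-T_k(\vr)\big)\\
&\quad+(p_\eps-p(\vr))\big(T_k(\vr)-\oT\big)+p(\vr)\big(T_k(\vr_\eps)-\oT\big).
\end{align*}
The first term on the right is at least $a|T_k(\vr_\eps)-T_k(\vr)|^{\gamma+1}$. The
second has a nonnegative weak limit, because $\overline p\ge p(\vr)$ and
$T_k(\vr)\ge\oT$ by convexity and concavity. The third tends weakly to zero. Hence
Lemma~\ref{lem:flux} gives
\begin{equation}\label{eq:osc}
aO_k^{\gamma+1}\le\kappa\limsup_{\eps\to0}\iint D_\eps\big(T_k(\vr_\eps)-\oT\big).
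\end{equation}
The right-hand side is at most $CO_k$. Therefore
\begin{equation}\label{eq:oscbound}
\sup_kO_k<\infty.
\end{equation}

\subsection{Renormalized solutions}
We show that the limit $\vr$ is a renormalized solution. Let $\beta\in C^1$ satisfy
$\beta(0)=0$ and $\beta'=0$ on $[R,\infty)$. Lemma~\ref{lem:DL}, applied to
\eqref{eq:Tbar}, gives
\[
\partial_t\beta(\oT)+\Div(\beta(\oT)\bu)
=\big(\beta(\oT)-\oT\beta'(\oT)\big)\Div\bu+\beta'(\oT)h_k.
\]
By \eqref{eq:Tk}, $\sup_t\|\oT-\vr\|_1\le Ck^{1-\gamma}$. So $\vr$ belongs to
$C(\overline J;L^1)$, and \eqref{eq:ren} follows once we know that
$\beta'(\oT)h_k\to0$ in $L^1$ as $k\to\infty$.

Let $k\ge2R$. On the set $\{\vr_\eps>k,\ \oT\le R\}$ we have
$T_k(\vr_\eps)-\oT\ge k/2$. By \eqref{eq:oscbound}, the upper limit of its measure
is at most $Ck^{-\gamma-1}$. With \eqref{eq:Tk} and the Cauchy--Schwarz inequality,
\[
\iint|\beta'(\oT)h_k|\le C\liminf_{\eps\to0}\iint_{\{\oT\le R\}}|h_{k,\eps}|
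\le Ck\cdot k^{-\frac{\gamma+1}2}\longrightarrow0.
\]

\subsection{Strong convergence of the density}\label{sec:strong}
The function
\[
\beta_k(z)=z\int_z^\infty T_k(\zeta)\,\zeta^{-2}\,\dd\zeta
\]
is concave, tends to $0$ as $z\to0$, is constant for $z\ge3k$, and satisfies
$\beta_k-z\beta_k'=T_k$. Use $\beta_k(\cdot+\delta)-\beta_k(\delta)$ in
\eqref{eq:ren}, integrate over $J\times\R^n$, and let $\delta\to0$. By dominated
convergence,
\[
\iint T_k(\vr_\eps)D_\eps=\int_B\big(\beta_k(\vr_\eps(T'))-\beta_k(\vr_0)\big),\qquad
\iint T_k(\vr)D=\int_B\big(\beta_k(\vr(T'))-\beta_k(\vr_0)\big),
\]
where $D=1_{\Omega_\eta}\Div\bu$. Since $\beta_k$ is concave and
$\vr_\eps(T')\wto\vr(T')$, we get
$\limsup_\eps\iint T_k(\vr_\eps)D_\eps\le\iint T_k(\vr)D$. So \eqref{eq:osc}
improves to
\[
aO_k^{\gamma+1}\le\kappa\iint D\big(T_k(\vr)-\oT\big)
\le C\|T_k(\vr)-\oT\|_{L^2(J\times B)}.
\]
As $k\to\infty$, the function $T_k(\vr)-\oT$ tends to zero in $L^1$ and stays
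bounded in $L^{\gamma+1}$. Since $\gamma+1>2$, it tends to zero in $L^2$. Thus
$O_k\to0$, and by \eqref{eq:Tk}
\[
\limsup_{\eps\to0}\|\vr_\eps-\vr\|_{L^1(J\times B)}\le CO_k+Ck^{1-\gamma}
\longrightarrow0.
\]
With Lemma~\ref{lem:equi} and Vitali's theorem we conclude that
\begin{equation}\label{eq:pressure}
p_\eps\to p(\vr)\quad\text{in }L^1(J\times B),\qquad\qquad
\iint_{\{0<d<\delta\}}p(\vr)\le C\delta^\sigma.
\end{equation}
The second statement is the limit of Lemma~\ref{lem:boundary}.

\subsection{The momentum equation}
Let $(\bphi,b)$ be as in \ref{W1}. The field $\bpsi=\bphi-b\bN$ is Lipschitz and
vanishes on $\Sigma_\eta$. So $|\bpsi|\le C\delta$ on $\{0<d<6\delta\}$. Put
\[
\bphi_\delta=b\bN+H_\delta\bpsi.
\]
For fixed $\delta$ and small $\eps$, this field equals $b\nu$ near
$\Sigma_{\eta_\eps}$. Hence $(\bphi_\delta,b)$ may be used in \eqref{eq:mom}. By
Lemma~\ref{lem:limits} and \eqref{eq:pressure} we can let $\eps\to0$. We obtain
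\eqref{eq:weak} for the pair $(\bphi_\delta,b)$ and all $t\le T'$.

In $\Omega_\eta$ we have $\bphi_\delta=\bphi-(1-H_\delta)\bpsi$. Let $\delta\to0$.
The terms in which $H_\delta$ is not differentiated converge by dominated
convergence. By Lemma~\ref{lem:layer} and \eqref{eq:pressure}, the other terms are
bounded by
\[
C\delta\iint\Big(\vr|\bu||\partial_tH_\delta|
+\big(\vr|\bu|^2+|\nabla\bu|+p(\vr)\big)|\nabla H_\delta|\Big)
\le C\delta^{\sigma-\theta}\longrightarrow0.
\]
This proves \ref{W1} on $\overline J$.

Finally let $T'\uparrow T_*$ and take a diagonal subsequence. The bounds
\eqref{eq:apriori} and \eqref{eq:apriori2} do not depend on $T'$. They give
\eqref{eq:estimate} and the required regularity on all of $I=(0,T_*)$. Since
$\vr\in L^\infty L^\gamma$ and $\vr\bu\in L^\infty L^\alpha$, the continuity
equation extends $\vr$ weakly continuously to $t=T_*$. This proves
Theorem~\ref{thm:final}, and with it Theorem~\ref{thm:intro}. \qed

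\end{document}
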